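\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}[2]{\mathbf{P}_{#1}\left[\,#2\,\right]}
\newcommand{\EE}[2]{\mathbf{E}_{#1}\left[\,#2\,\right]}
\newcommand{\Cgrow}{C_{\mathrm{grow}}}
\newcommand{\Cshrink}{C_{\mathrm{shrink}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Stopping Time Criterion\\ for Rumors with Changing Credibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Out, Rivera, Sauerwald and Sylvester showed that the progress of a negatively correlated rumor spreading process can be read off from the sum of its logarithmic expected growth factors. We give a short, self-contained proof of this stopping time criterion. A single application of the Cauchy--Schwarz inequality shows that the reciprocal of the number of informed vertices, suitably rescaled, is a supermartingale. The criterion then follows from Markov's inequality in its maximal form. The companion theorem on the uninformed vertices needs only first moments.

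The argument also gives a stronger result. For growth from $A$ to $B$ informed vertices, the error term improves from $\exp(-\Omega(\log^{1/3}(B/A)))$ to $\exp(-\frac12\log^{2/3}(B/A))$. Correlations are needed only for pairs of vertices, and the upper bound on the expected growth plays no role.
\end{abstract}

\section{Introduction}

How far a rumor travels depends on the network that carries it and on how readily it is believed, and both can change while it spreads. The protocols \texttt{PUSH}, \texttt{PULL} and \texttt{PUSH-PULL} are the standard models of such dissemination \cite{FG85,KSSV00,Pit87}. Out, Rivera, Sauerwald and Sylvester \cite{ORSS} studied them on dynamic graphs, with a transmission in round $t$ succeeding with an arbitrary probability $q(t)$, called the credibility.

Their main theorem applies to a general class of processes. Let $I_t$ be the set of informed vertices, and let $\delta_t$ be the conditional expectation of its relative growth in the next round. Roughly, the theorem says that once $\sum_t\log(1+\delta_t)$ exceeds $\log(B/A)$ by a suitable margin, a set of $A$ informed vertices has very likely grown to size $B$. A second theorem does the same for the decay of the uninformed set.

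The proofs in \cite{ORSS}, which are the only ones we know of, follow the logarithm of the size of these sets. Jensen's inequality then points the wrong way in the growing phase, so an approximate converse is established by a case analysis using Chebyshev and Chernoff bounds. After that, the conditional variances are summed and inserted into a martingale concentration inequality. In the shrinking phase the logarithm also has to be truncated, and the moments of the truncated increments estimated.

We show that all of these steps can be dropped by following $1/|I_t|$ in the first phase, and the number of uninformed vertices itself in the second.

\subsection{Our Contribution}

References to numbered statements of \cite{ORSS} are to the arXiv version.

\begin{itemize}
\item \textbf{Growing Phase.} We prove \cite[Theorem~3.1]{ORSS} with the same threshold and a smaller error term (Theorem~\ref{thm:grow}). The proof consists of a two-line moment bound (Lemma~\ref{lem:recip}) and one supermartingale (Lemma~\ref{lem:tail}). No separate concentration estimate is required, and a small informed set is treated in the same way as a large one.
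\item \textbf{Shrinking Phase.} We prove \cite[Theorem~3.5]{ORSS}, again with a smaller error term, in a few lines (Theorem~\ref{thm:shrink}). Negative correlation is not used here at all.
\item \textbf{Applications.} The sufficient condition for informing all $n$ vertices in \cite[Theorem~4.6]{ORSS} asks the accumulated growth to exceed $2\cdot 10^{30}\log n$. We reduce this to $(2+o(1))\log n$ (Theorem~\ref{thm:all}).
\end{itemize}

\subsection{Related Work}

\paragraph{Rumor Spreading.} The model and the stopping time criterion are due to \cite{ORSS}. Earlier, Giakkoupis, Sauerwald and Stauffer \cite{GSS14} bounded the spreading time on dynamic graphs through a sum of conductances. Doerr and Kostrygin \cite{DK17} showed that success probabilities and pairwise covariances suffice for a sharp analysis of symmetric, time-invariant processes on complete graphs. They combine Chebyshev's inequality with a target for each round. The fact that the number of newly informed vertices has variance at most its mean was proved for the three classical protocols by Daknama, Panagiotou and Reisser \cite{DPR21}, and derived from negative correlation in \cite[Lemma~2.2]{ORSS}. We repeat that short derivation below.

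\paragraph{Drift and Martingales.} Dividing a process by the product of its expected one-step ratios is a standard device, and it appears in \cite[Theorem~4.5]{ORSS} to bound $|I_t|$ from above. Our treatment of the shrinking phase is this device and nothing more. It is the multiplicative drift argument \cite{DG13,DJW12} with a random rate. Doerr and K\"otzing \cite{DK21} point out that for growing processes a condition on the mean is not enough, and prove an up-drift theorem for a fixed rate under binomial domination.

\paragraph{Reciprocal Moments.} Bounds on reciprocal moments in terms of mean and variance are classical \cite{Lew76,Woo85}. Lemma~\ref{lem:recip} is such a bound, and we claim no novelty for it. Harmonic moments are also a familiar tool for branching processes \cite{NV03}. Our observation is that, when the variance is at most the mean, the bound for one round has exactly the form needed to multiply over random, history-dependent growth factors.

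\section{Models and Notation}

\subsection{Notation}

Let $V$ be a set of $n$ vertices. A spreading process is a sequence of random sets $I_t\subseteq V$, $t\geq 0$, adapted to a filtration $(\mathfrak F^t)_{t\geq 0}$. We write $U_t:=V\setminus I_t$ and $\Delta_{t+1}:=I_{t+1}\setminus I_t$. Probability and expectation conditional on $\mathfrak F^t$ are denoted by $\mathbf P_t$ and $\mathbf E_t$. Logarithms are natural, and $\min\emptyset=\infty$.

In \cite{ORSS} the process runs on a sequence of regular graphs with vertex set $V$. The graphs and the credibility enter the two theorems only through the quantities
\[
\delta_t:=\frac{\EE{t}{|\Delta_{t+1}|}}{\min(|I_t|,|U_t|)},
\]
so we leave them out of the statements. We set $\delta_t:=0$ if $U_t=\emptyset$.

\subsection{The Class of Spreading Processes}

\begin{definition}[{\cite[Definition~2.1]{ORSS}}]\label{def:proc}
Consider the following properties, each required for all $t\geq 0$.
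\begin{itemize}
\item $\mathcal P_1$ (\textbf{Negative Correlation}): $\PP{t}{S\subseteq I_{t+1}}\leq\prod_{u\in S}\PP{t}{u\in I_{t+1}}$ for every $S\subseteq U_t$.
\item $\mathcal P_2$ (\textbf{Monotonicity}): $\emptyset\neq I_t\subseteq I_{t+1}$.
\end{itemize}
A process with both properties is called $\Cgrow$-growing, where $\Cgrow>0$, if $\EE{t}{|\Delta_{t+1}|}\leq\Cgrow|I_t|$ for all $t$. It is called $\Cshrink$-shrinking, where $0\leq\Cshrink<1$, if $\EE{t}{|\Delta_{t+1}|}\leq\Cshrink|U_t|$ for all $t$.
\end{definition}

Shrinking processes in \cite{ORSS} are also assumed to satisfy $|U_0|\leq n/2$, which we do not need. We use $\mathcal P_1$ only for $|S|=2$, and only in the next lemma.

\begin{lemma}\label{lem:second}
Assume $\mathcal P_1$ and let $\mu:=\EE{t}{|\Delta_{t+1}|}$. Then $\EE{t}{|\Delta_{t+1}|^2}\leq\mu+\mu^2$.
\end{lemma}

\begin{proof}
Let $p_u:=\PP{t}{u\in I_{t+1}}$ for $u\in U_t$, so that $\mu=\sum_u p_u$. Summing over ordered pairs in $U_t$,
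\[
\EE{t}{|\Delta_{t+1}|^2}=\sum_u p_u+\sum_{u\neq v}\PP{t}{u,v\in I_{t+1}}\leq\mu+\sum_{u\neq v}p_up_v\leq\mu+\mu^2.\qedhere
\]
\end{proof}

\section{Lower Bounding the Number of Informed Vertices}

We first follow the informed set up to size $n/2$, and then the uninformed set from size $n/2$ downwards. In both phases we use Ville's inequality (Lemma~\ref{lem:ville}): a non-negative supermartingale started at $m$ ever reaches $\lambda>0$ with probability at most $m/\lambda$.

\subsection{Growing Phase}

Fix a round $t_1\geq 0$ and thresholds $1\leq A<B\leq n/2$. For $s\geq t_1$ and $a\geq 1$ let
\[
S_s:=\sum_{t=t_1}^{s-1}\log(1+\delta_t)
\qquad\text{and}\qquad
\gamma(a):=\bigl(1-(1-\xi)a^{-\xi}\bigr)^2,\quad\text{where }\xi:=10^{-30}.
\]
The function $\gamma$ is increasing and takes values in $(0,1)$. It comes from the statement in \cite{ORSS}, and its exact form is unimportant for us.

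\begin{theorem}\label{thm:grow}
Consider a $\Cgrow$-growing process. Let $L:=\log(B/A)$ and $h:=(L+\log(1+\Cgrow)+1)^{2/3}$, and define
\[
\tau_2:=\min\left\{s\geq t_1\colon S_s\geq\frac{L+h}{\gamma(|I_s|)}\right\}.
\]
Then, on the event $|I_{t_1}|\geq A$,
\[
\PP{t_1}{\tau_2<\infty,\ |I_{\tau_2}|<B}\leq e^{-h/2}.
\]
\end{theorem}

Since $h\geq(L+1)^{2/3}\geq L^{1/3}$, this gives the conclusion of \cite[Theorem~3.1]{ORSS},
\[
\PP{t_1}{|I_{\tau_2}|<B}\leq\exp\bigl(-C_2(\log(B/A))^{1/3}\bigr)+\PP{t_1}{\tau_2=\infty},
\]
with the absolute constant $C_2=1/2$.

\begin{remark}\label{rem:reading}
The denominator in \cite[Theorem~3.1]{ORSS} is printed as $\gamma(|I_t|)$, although $t$ is the summation index, whereas Claim~3.4 and Corollary~4.3 of that paper use $\gamma(A)$. We have taken the strongest reading. Indeed, $\gamma(A)\leq\gamma(|I_t|)\leq\gamma(|I_s|)$ for $t_1\leq t\leq s$. So using $\gamma(A)$, using $\gamma(|I_t|)$ for any such $t$, or moving $\gamma(|I_t|)$ into the sum as a weight can only delay the stopping time. By $\mathcal P_2$, Theorem~\ref{thm:grow} implies each of these versions.
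\end{remark}

The idea of the proof is as follows. If the informed set grew exactly as expected, each round would divide $1/|I_t|$ by $1+\delta_t$. The next lemma shows that this is almost true in expectation: it suffices to replace $\delta_t$ by $\frac{|I_t|}{|I_t|+1}\delta_t$. Such estimates multiply over the rounds, and Ville's inequality converts the result into a lower bound on $|I_t|$.

\begin{lemma}\label{lem:recip}
Let $Z\geq 0$ be a random variable with mean $\mu$ and $\EE{}{Z^2}\leq\mu+\mu^2$. Then, for every $x>0$,
\[
\EE{}{\frac{x}{x+Z}}\leq\left(1+\frac{\mu}{x+1}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu>0$. By the Cauchy--Schwarz inequality,
\[
\mu^2\leq\EE{}{\frac{Z}{x+Z}}\cdot\EE{}{Z(x+Z)}\leq\EE{}{\frac{Z}{x+Z}}\cdot\mu(x+1+\mu).
\]
Hence $\EE{}{\frac{x}{x+Z}}=1-\EE{}{\frac{Z}{x+Z}}\leq 1-\frac{\mu}{x+1+\mu}=\frac{x+1}{x+1+\mu}$.
\end{proof}

For $z\geq 0$, let $\mathcal E(z)$ be the event that some round $s\geq t_1$ has both $S_s\geq z$ and $|I_s|<B$. In the following lemma, the case $\eps=1$ is the argument just sketched.

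\begin{lemma}\label{lem:tail}
Assume $\mathcal P_1$ and $\mathcal P_2$. On the event $|I_{t_1}|\geq A$, for all $z\geq 0$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:tail}
\PP{t_1}{\mathcal E(z)}\leq\frac{B}{\eps A}\cdot\exp\left(-\frac{A}{A+\eps}\cdot z\right).
\end{equation}
In particular, for $z\geq 1$,
\begin{equation}\label{eq:tail2}
\PP{t_1}{\mathcal E(z)}\leq\frac{B}{A}\cdot z\,e^{1-z}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\theta:=A/(A+\eps)$, and for $t\geq t_1$ let
\[
x_t:=|I_t|-1+\eps>0\qquad\text{and}\qquad g_t:=\frac{\EE{t}{|\Delta_{t+1}|}}{|I_t|}.
\]
By $\mathcal P_2$ we have $x_{t+1}=x_t+|\Delta_{t+1}|$. Applying Lemmas~\ref{lem:second} and~\ref{lem:recip}, then $|I_t|\geq A$, and then Bernoulli's inequality $(1+g_t)^\theta\leq 1+\theta g_t$, we obtain
\[
\EE{t}{\frac{x_t}{x_{t+1}}}\leq\left(1+\frac{|I_t|}{|I_t|+\eps}\cdot g_t\right)^{-1}\leq(1+\theta g_t)^{-1}\leq(1+g_t)^{-\theta}.
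\]
As $g_t$ is $\mathfrak F^t$-measurable, it follows that
\[
M_s:=\frac{1}{x_s}\prod_{t=t_1}^{s-1}(1+g_t)^{\theta},\qquad s\geq t_1,
\]
is a non-negative supermartingale. It starts at $M_{t_1}\leq 1/(A-1+\eps)\leq 1/(\eps A)$.

Suppose that $S_s\geq z$ and $|I_s|<B$. Then $|I_t|<n/2$, and hence $g_t=\delta_t$, for all $t_1\leq t\leq s$. Since also $x_s<B$, we get $M_s\geq e^{\theta z}/B$. Ville's inequality now yields \eqref{eq:tail}. For \eqref{eq:tail2}, take $\eps=1/z$ and use $\theta\geq 1-\eps$.
\end{proof}

It only remains to substitute the threshold.

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
As $\gamma$ is increasing, the event $\{\tau_2<\infty,\ |I_{\tau_2}|<B\}$ is contained in $\mathcal E(z_0)$, where $z_0:=(L+h)/\gamma(B)$.

\medskip\noindent\textbf{Case 1:} $L\leq 100$. Here $(1-\xi)e^{-\xi L}\geq 1/2$, and so
\begin{equation}\label{eq:gamma}
\gamma(B)\leq 1-(1-\xi)e^{-\xi L}A^{-\xi}\leq 1-\frac{1}{2\sqrt A}\leq\frac{A}{A+1}.
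\end{equation}
By \eqref{eq:tail} with $\eps=1$, we have $\PP{t_1}{\mathcal E(z_0)}\leq e^{L}\cdot e^{-(L+h)}=e^{-h}$.

\medskip\noindent\textbf{Case 2:} $L>100$. Here $h>21$, and $L+h\leq 2h^{3/2}$. Since $z_0\geq L+h$, \eqref{eq:tail2} gives
\[
\PP{t_1}{\mathcal E(z_0)}\leq\PP{t_1}{\mathcal E(L+h)}\leq(L+h)e^{1-h}\leq 2e\,h^{3/2}e^{-h}\leq e^{-h/2}.
\]
The last step holds because $h^{3/2}e^{-h/2}$ is decreasing for $h\geq 3$ and is below $0.003$ at $h=21$.
\end{proof}

For the version with denominator $\gamma(A)$, which is the one applied in \cite{ORSS}, there is no case distinction. The calculation \eqref{eq:gamma} with $L=0$ shows that $\gamma(A)\leq A/(A+1)$, so \eqref{eq:tail} with $\eps=1$ bounds the failure probability by $e^{-h}$ for every $L$.

\subsection{Shrinking Phase}

We now want an upper bound on $|U_t|$, and for this its mean is enough.

\begin{theorem}\label{thm:shrink}
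Consider a $\Cshrink$-shrinking process, a round $t_2\geq 0$ and thresholds $n/2\geq C\geq D\geq 3/4$. Let
\[
L':=\log\frac CD,\qquad h':=\bigl(L'-\log(1-\Cshrink)+1\bigr)^{2/3},\qquad
\gamma':=1-\min\left(\frac{1}{2(1-\Cshrink)D},\frac12\right),
\]
and define
\[
\tau_3:=\min\left\{s\geq t_2\colon\sum_{t=t_2}^{s-1}\log(1-\delta_t)\leq-\frac{L'+h'}{\gamma'}\right\}.
\]
Then, on the event $|U_{t_2}|\leq C$,
\[
\PP{t_2}{\tau_3<\infty,\ |U_{\tau_3}|>D}\leq e^{-h'}.
\]
\end{theorem}

Since $h'\geq(L')^{1/3}$, this gives the conclusion of \cite[Theorem~3.5]{ORSS},
\[
\PP{t_2}{|U_{\tau_3}|>D}\leq\exp\bigl(-C_2(\log(C/D))^{1/3}\bigr)+\PP{t_2}{\tau_3=\infty},
\]
with $C_2=1$.

\begin{proof}
For $t\geq t_2$ we have $|U_t|\leq n/2$. Therefore $\delta_t\leq\Cshrink<1$ and $\EE{t}{|U_{t+1}|}=(1-\delta_t)|U_t|$, also when $U_t=\emptyset$. Hence
\[
W_s:=|U_s|\prod_{t=t_2}^{s-1}(1-\delta_t)^{-1},\qquad s\geq t_2,
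\]
is a non-negative martingale with $W_{t_2}\leq C$. If $\tau_3<\infty$ and $|U_{\tau_3}|>D$, then $0<\gamma'\leq 1$ gives $W_{\tau_3}\geq De^{L'+h'}=Ce^{h'}$. By Ville's inequality, this has probability at most $e^{-h'}$.
\end{proof}

\section{Applications}

Theorems~\ref{thm:grow} and~\ref{thm:shrink} can replace their counterparts wherever these are used in \cite{ORSS}. Working directly with \eqref{eq:tail2} has the further benefit of removing the constant $\xi$. We illustrate this with a sharper form of \cite[Theorem~4.6]{ORSS}.

\begin{theorem}\label{thm:all}
Let $n\geq 3$ and consider a process satisfying $\mathcal P_1$ and $\mathcal P_2$. Let $\nu_t\in[0,1]$ be deterministic numbers such that $\delta_t\geq\nu_t$ whenever $U_t\neq\emptyset$. If $0\leq r\leq\log n$ and
\[
\sum_{t=0}^{T-1}\log(1+\nu_t)\geq 2\log n+\log\log n+2r,
\]
then $\PP{}{|I_T|=n}\geq 1-6e^{-r}$.
\end{theorem}

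\begin{proof}
Let $z:=\log n+\log\log n+r\in[1,3\log n]$, and let $t'\leq T$ be the first round for which $\sum_{t<t'}\log(1+\nu_t)\geq z$. By \eqref{eq:tail2} with $t_1=0$, $A=1$ and $B=n/2$,
\[
\PP{}{|I_{t'}|<n/2}\leq\frac n2\cdot z\,e^{1-z}\leq\frac{3e}{2}\cdot e^{-r}\leq 5e^{-r}.
\]
Each summand is at most $\log 2$, so the minimality of $t'$ gives $\sum_{t=t'}^{T-1}\log(1+\nu_t)\geq\log(n/2)+r$. On the event $|U_{t'}|\leq n/2$ we have $\EE{t}{|U_{t+1}|}\leq(1-\nu_t)|U_t|\leq|U_t|/(1+\nu_t)$ for all $t\geq t'$. Thus, on this event,
\[
\PP{t'}{U_T\neq\emptyset}\leq\EE{t'}{|U_T|}\leq\frac n2\cdot e^{-\log(n/2)-r}=e^{-r}.
\]
Adding the two bounds completes the proof.
\end{proof}

For example, consider \texttt{PULL} with credibility $q(t)$ on a fixed sequence of $d_t$-regular graphs $G_t$. Each $u\in U_t$ is informed independently, with probability $q(t)/d_t$ times its number of informed neighbors. So we may take $\nu_t=q(t)\varphi(G_t)$, where $\varphi$ denotes the conductance.

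\section{Conclusions}

The stopping time criterion of \cite{ORSS} rests on two supermartingales, one for $1/|I_t|$ and one for $|U_t|$. The first needs monotonicity and a variance bounded by the mean, and the second needs only monotonicity. Neither argument refers to the underlying graphs. To apply the criterion to a protocol on irregular graphs, the remaining task is therefore to estimate the growth factors $\delta_t$, which we have not attempted here.

\appendix

\section{Tools}

We include the standard proof of the maximal inequality used above.

\begin{lemma}[Ville's inequality \cite{Vil39}]\label{lem:ville}
Let $(M_s)_{s\geq t}$ be a non-negative supermartingale with respect to $(\mathfrak F^s)_{s\geq t}$, and let $\lambda>0$. Then
\[
\PP{t}{M_s\geq\lambda\text{ for some }s\geq t}\leq M_t/\lambda.
\]
\end{lemma}

\begin{proof}
Let $\sigma:=\min\{s\geq t\colon M_s\geq\lambda\}$. The process stopped at $\sigma$ is again a non-negative supermartingale, so $\lambda\cdot\PP{t}{\sigma\leq s}\leq\EE{t}{M_{\min(s,\sigma)}}\leq M_t$ for every $s\geq t$. Now let $s\to\infty$.
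\end{proof}

\end{document}
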